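\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\Aone}{{\mathbf{A}\!^1}}
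\newcommand{\one}{\mathbf{1}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\loc}{\mathsf{loc}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\dgcat}{\mathsf{dgcat}}
\newcommand{\HO}{\mathsf{HO}}
\newcommand{\Ho}{\mathsf{Ho}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Mot}{Mot}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[$\Aone$-homotopy noncommutative motives]{$\Aone$-homotopy noncommutative motives via a retract argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tabuada's theorems on $\Aone$-homotopy noncommutative motives: the existence of the universal invariants, and the identification of their spectra of morphisms with Karoubi-Villamayor's $K$-theory and Weibel's homotopy $K$-theory. The original proof rests on the co-representability of connective and nonconnective $K$-theory. We replace this input by a retract argument of a few lines, which needs no description of the local objects. The two co-representability theorems come out as a corollary.
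\end{abstract}

\maketitle

\section{Introduction}
Fix a commutative ring $k$. The small {\em differential graded (=dg) categories} over $k$, taken up to Morita equivalence, form a homotopy theory $\dgcat$; see \S\ref{sec:dg}. Algebras provide examples, and so do schemes through their perfect complexes. Let $\HO(\dgcat)$ be the associated derivator; see Appendix~\ref{app}. We are concerned with three conditions on a morphism $E$ from $\HO(\dgcat)$ to a triangulated derivator:
\begin{itemize}
\item[(i)] {\em $\Aone$-homotopy invariance}: the map $E(\cA)\to E(\cA\otimes k[t])$ is always invertible.
\item[(ii)] {\em Additivity}: $E$ commutes with filtered homotopy colimits, and the map $E(\cA)\oplus E(\cC)\to E(\cB)$ is invertible for each split short exact sequence $0\to\cA\to\cB\to\cC\to0$.
\item[(iii)] {\em Localization}: $E$ commutes with filtered homotopy colimits, $E(0)=0$, and $E$ takes short exact sequences to cofiber sequences.
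\end{itemize}
A localizing invariant is additive. Waldhausen's connective $K$-theory $K$ is additive and Schlichting's nonconnective $K$-theory $\bbK$ is localizing, but neither satisfies (i). One enforces (i) by means of the simplicial $k$-algebra $\Delta_\bullet$ given by $\Delta_n:=k[t_0,\ldots,t_n]/(t_0+\cdots+t_n-1)$.

\begin{example}[Karoubi-Villamayor's $K$-theory]
The groups defined for rings by Karoubi and Villamayor in \cite{KV} extend to dg categories as the higher homotopy groups of the geometric realization $KV(\cA):=|K(\cA\otimes\Delta_\bullet)|$.
\end{example}

\begin{example}[Weibel's homotopy $K$-theory]
The theory defined for rings and schemes by Weibel in \cite{Weibel} extends to dg categories as $KH(\cA):=|\bbK(\cA\otimes\Delta_\bullet)|$.
\end{example}

Tabuada constructed in \cite{A1} the universal $\Aone$-homotopy invariant additive and localizing invariants, and showed that they co-represent $KV$ and $KH$. The purpose of this article is to give a simpler proof of these results.

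\section{Statement of results}
The following two statements are \cite[Theorems 2.1 and 2.4]{A1}. The symbol $\ast$ stands for either $\add$ or $\loc$.

\begin{theorem}\label{thm:main}
There is a triangulated derivator $\Mot_\ast^\Aone$ and a morphism $U_\ast^\Aone$ from $\HO(\dgcat)$ to $\Mot_\ast^\Aone$ such that, for every triangulated derivator $\bbD$, composition with $U_\ast^\Aone$ is an equivalence
\begin{equation}\label{eq:universal}
\uHom_!(\Mot_\ast^\Aone,\bbD)\stackrel{\sim}{\too}\uHom_{\ast,\Aone}(\HO(\dgcat),\bbD)
\end{equation}
from the homotopy colimit preserving morphisms to the $\Aone$-homotopy invariant additive (resp.\ localizing) invariants. The derivator $\Mot_\ast^\Aone$ is closed symmetric monoidal, its tensor product preserves homotopy colimits in each variable, and $U_\ast^\Aone$ is symmetric monoidal. If $\bbD$ has a homotopy colimit preserving symmetric monoidal structure, then \eqref{eq:universal} holds also for symmetric monoidal morphisms.
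\end{theorem}

For an integer $l\geq2$, write $l\backslash X$ for the fiber of multiplication by $l$ on an object $X$, and put $KV(-;\bbZ/l):=KV(-)\wedge\bbS/l$ and $KH(-;\bbZ/l):=KH(-)\wedge\bbS/l$.

\begin{theorem}\label{thm:main2}
For every smooth and proper dg category $\cA$ and every dg category $\cB$, there are equivalences of spectra
\begin{eqnarray*}
\Hom_\Sp(U_\add^\Aone(\cA),U_\add^\Aone(\cB))&\simeq&KV(\cA^\op\otimes\cB)\\
\Hom_\Sp(l\backslash U_\add^\Aone(\cA),U_\add^\Aone(\cB))&\simeq&KV(\cA^\op\otimes\cB;\bbZ/l)\\
\Hom_\Sp(U_\loc^\Aone(\cA),U_\loc^\Aone(\cB))&\simeq&KH(\cA^\op\otimes\cB)\\
\Hom_\Sp(l\backslash U_\loc^\Aone(\cA),U_\loc^\Aone(\cB))&\simeq&KH(\cA^\op\otimes\cB;\bbZ/l)\,.
\end{eqnarray*}
\end{theorem}

Besides general category theory, the proofs have three inputs, all of which are also used in \cite{A1}: the Morita theory of dg categories; the construction of the universal invariants $U_\ast:\dgcat\to\Mot_\ast$ from presheaves (Theorem~\ref{thm:input}); and the classical facts that $K$ is additive and that it is the connective cover of the localizing invariant $\bbK$. We use no result of \cite{A1}, and we assume nothing about morphisms or compact objects in $\Mot_\ast$. In particular, the main theorems of \cite{Additive} and \cite{CT}, from which \cite{A1} starts, are here consequences of the proof:

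\begin{corollary}\label{cor:main}
For every dg category $\cB$ we have
$$\Hom_\Sp(U_\add(k),U_\add(\cB))\simeq K(\cB)\qquad \Hom_\Sp(U_\loc(k),U_\loc(\cB))\simeq\bbK(\cB)\,.$$
Moreover, the $\otimes$-units of $\Mot_\ast$ and $\Mot_\ast^\Aone$ are compact.
\end{corollary}

The idea is as follows. Each of $K$ and $\bbK$ is obtained from the Yoneda embedding by tensoring with one fixed presheaf $T$ and evaluating at $k$, and $T$ becomes the $\otimes$-unit in $\Mot_\ast$. Lemma~\ref{lem:key} shows that an additive or localizing invariant of this form is automatically co-represented by the $\otimes$-unit. One never has to decide whether tensoring with $T$ produces local objects.

\begin{remark}[Earlier proofs]
Tabuada proves Theorem~\ref{thm:main2} by computing the $\Aone$-localization functor on $\Mot_\ast$. Efimov \cite[\S8]{Efimov} and Mukherjee-Nikolaus \cite[Proposition~7.14]{MN} express this computation, in their settings, by saying that the localization is smashing. This reduces the theorem to its main difficulty, which is Corollary~\ref{cor:main} for $\Mot_\loc$.

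Cisinski and Tabuada \cite{CT} overcome that difficulty by passing through three auxiliary categories of motives, which involve non idempotent complete dg categories and a large regular cardinal, and by proving that a motive-valued version of Schlichting's delooping is itself localizing. Blumberg-Gepner-Tabuada \cite[Theorem~9.8]{BGT} follow the same plan, and Hoyois-Scherotzke-Sibilla \cite[Theorem~5.25]{HSS} reduce to their result. Ramzi-Sosnilo-Winges \cite{RSW} give another proof, based on their theorem that localizing motives are a Dwyer-Kan localization of stable $\infty$-categories. Here this step consists of Propositions~\ref{prop:W} and \ref{prop:V} and Lemma~\ref{lem:key}.
\end{remark}

\begin{remark}[Origin of the ingredients]
The simplicial homotopy of \S\ref{sub:A1} is classical; cf.\ \cite{Weibel}. The motive $R$ appears in \cite[\S8]{A1}, and as an idempotent algebra in \cite{Efimov}. We use it to {\em define} $\Mot_\ast^\Aone$, so there is no second localization to construct and compare. The use of the $S_\bullet$-construction as a suspension of motives comes from \cite{Additive}; see also \cite{BGT,HSS}. The delooping of \S\ref{sub:nonconnective} goes back to Karoubi, Wagoner and Schlichting \cite{Schlichting}. Its telescope is used in \cite{CT,BGT}, and its description as a tensor product with a fixed object is in \cite{Suspension}. For $T=\one$, Lemma~\ref{lem:key} is the familiar fact that a localization does not change the morphisms out of an object left orthogonal to its kernel. The contribution of this article is the lemma for general $T$, and the observation that it suffices.
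\end{remark}

\subsection*{Notations}
We carry out constructions in $\infty$-categories \cite{HTT,HA}, so all (co)limits are homotopy (co)limits and all tensor products are derived. Derivators enter only through universal properties, and the target $\bbD$ is not assumed to have a model. We write $\Sp$ for spectra, $\Hom_\Sp$ for spectra of morphisms, $\one$ for a $\otimes$-unit, and $|X_\bullet|$ for the colimit of a simplicial object.

\section{Differential graded categories}\label{sec:dg}
Our references for this background are \cite{Keller,Toen,CT1}. The $\infty$-category $\dgcat$ has a zero object and finite biproducts, and it is closed symmetric monoidal with unit $k$. It is compactly generated. Its compact objects are the homotopically finitely presented dg categories, and they form a symmetric monoidal subcategory $\dgcat_f$; see \cite[\S5]{Additive} and \cite[Theorem~4.4]{CT1}. The pointed space $w(\cA):=\Map(k,\cA)$ is the classifying space of perfect $\cA$-modules and quasi-isomorphisms.

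A {\em short exact sequence} $0\to\cA\to\cB\to\cC\to0$ is a cofiber sequence in $\dgcat$ whose first map is fully faithful. It is {\em split} if both maps have right adjoints at the level of dg categories of perfect modules.

\subsection{Smooth and proper dg categories}\label{sub:smooth}
A dg category $\cA$ is {\em smooth} if its diagonal bimodule is perfect, and {\em proper} if its complexes of morphisms are perfect over $k$. A smooth and proper $\cA$ is dualizable in $\dgcat$, with dual $\cA^\op$; see \cite[\S5]{CT1}.

\subsection{Presheaves and universal invariants}\label{sub:presheaves}
Let $\cP$ be the stable $\infty$-category of functors $\dgcat_f^\op\to\Sp$ which vanish at $0$, equipped with the Day convolution product. The Yoneda functor
$$h:\dgcat\too\cP\qquad \cA\mapsto\Sigma^\infty\Map(-,\cA)$$
is symmetric monoidal and preserves $0$ and filtered colimits. Composition with $h$ is an equivalence from the colimit preserving functors $\cP\to\Sp$ to the functors $\dgcat\to\Sp$ preserving $0$ and filtered colimits. We write $E\mapsto\overline{E}$ for its inverse. By the Yoneda lemma, $\Gamma:=\Hom_\Sp(\one,-):\cP\to\Sp$ is evaluation at $k$. Thus $\Gamma$ preserves colimits and
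\begin{equation}\label{eq:Gamma}
\Gamma(h(\cA))\simeq\Sigma^\infty w(\cA)\,.
\end{equation}
By definition, $\Mot_\loc$ (resp.\ $\Mot_\add$) is the left Bousfield localization of $\cP$ at the maps $h(\cB)/h(\cA)\to h(\cC)$ and their shifts, for a suitable set of short exact (resp.\ split short exact) sequences. The localization functor $q_\ast:\cP\to\Mot_\ast$ has a fully faithful right adjoint, and $\Mot_\ast$ is stable and presentable. Put $U_\ast:=q_\ast\circ h$. We need the following formal properties of this construction.

\begin{theorem}[{\cite{Additive}, \cite[Theorem~8.5]{CT1}}]\label{thm:input}
\leavevmode
\begin{itemize}
\item[(i)] $U_\ast$ is additive (resp.\ localizing). A colimit preserving functor $F:\cP\to\Sp$ factors through $q_\ast$ whenever $F\circ h$ is additive (resp.\ localizing).
\item[(ii)] $\Mot_\ast$ has a colimit preserving symmetric monoidal structure for which $q_\ast$ is symmetric monoidal.
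\item[(iii)] For every triangulated derivator $\bbD$, composition with $U_\ast$ is an equivalence from $\uHom_!(\Mot_\ast,\bbD)$ to the category of additive (resp.\ localizing) invariants with values in $\bbD$. If $\bbD$ has a homotopy colimit preserving symmetric monoidal structure, the same holds for symmetric monoidal morphisms.
\end{itemize}
\end{theorem}

The monoidal statements are written out in \cite{CT1} for $\ast=\loc$. The property of short exact sequences on which they rest is stability under tensoring with a dg category. Split sequences share this property, so the construction covers $\ast=\add$ as well. For a treatment in the language of $\infty$-categories see \cite[\S5]{HSS}.

\section{Algebraic $K$-theories}\label{sec:K}
In this section we write each of the three constructions entering $KV$ and $KH$ as a tensor product with a fixed object.

\subsection{$\Aone$-homotopization}\label{sub:A1}
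A map $\theta:[m]\to[n]$ acts on $\Delta_\bullet$ by $\theta^\ast(t_i)=\sum_{\theta(j)=i}t_j$. Let $R:=|U_\ast(\Delta_\bullet)|\in\Mot_\ast$, and let $\eta:\one=U_\ast(\Delta_0)\to R$ be the canonical map.

\begin{proposition}\label{prop:R}
\leavevmode
\begin{itemize}
\item[(i)] The functor $\cA\mapsto U_\ast(\cA)\otimes R$ is $\Aone$-homotopy invariant.
\item[(ii)] Let $F\in\uHom_!(\Mot_\ast,\bbD)$. Then $F\circ U_\ast$ is $\Aone$-homotopy invariant if and only if the $2$-morphism $F(-\otimes\eta):F\Rightarrow F(-\otimes R)$ is invertible.
\end{itemize}
\end{proposition}

\begin{proof}
(i) For $\alpha:[n]\to[1]$, let $H_\alpha$ be the $\Delta_n$-algebra endomorphism of $\Delta_n[t]$ sending $t$ to $t\cdot\alpha^\ast(t_1)$. We have $\theta^\ast H_\alpha=H_{\alpha\theta}\theta^\ast$, so these maps form a simplicial homotopy between $t\mapsto0$ and the identity. Hence $\Delta_\bullet\to\Delta_\bullet[t]$ is a simplicial homotopy equivalence. Applying $U_\ast$ and realizing, we find that $R\to U_\ast(k[t])\otimes R$ is invertible. Now tensor with $U_\ast(\cA)$.

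(ii) If the $2$-morphism is invertible, then $F\circ U_\ast$ is $\Aone$-homotopy invariant by (i). For the converse it suffices, by Theorem~\ref{thm:input}(iii), to check invertibility at the objects $U_\ast(\cA)$. There the map is $FU_\ast(\cA)\to|FU_\ast(\cA\otimes\Delta_\bullet)|$. Each $\Delta_n$ is a polynomial algebra, so $FU_\ast$ inverts $\cA\to\cA\otimes\Delta_n$. The simplicial object is therefore constant, and the map is invertible.
\end{proof}

\subsection{Connective $K$-theory}\label{sub:connective}
Let $S_\bullet\cA$ be Waldhausen's construction on the dg category of perfect $\cA$-modules. Thus $S_n\cA$ is equivalent to the dg category of diagrams $x_1\to\cdots\to x_n$ of perfect modules. Put $\cS_\bullet:=S_\bullet k$, so that $\cS_0\simeq0$ and $\cS_1\simeq k$. Tensoring a module with a diagram gives a natural simplicial map $\cA\otimes\cS_\bullet\to S_\bullet\cA$. It is a Morita equivalence in each degree $n$, since it identifies both sides with the tensor product of $\cA$ and the path category of the linear quiver with $n$ vertices.

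If $X_\bullet$ is a simplicial object with $X_0=0$, its $1$-skeleton consists in degree $n$ of one copy of $X_1$ for each of the $n$ surjections $[n]\to[1]$, and has realization $\Sigma X_1$. This gives a natural map $\Sigma X_1\to|X_\bullet|$. By definition \cite[\S1.3]{Waldhausen}, $K(\cA)$ is the spectrum with spaces
$$K(\cA)_m=|w(S_\bullet\cdots S_\bullet\cA)|\simeq|w(\cA\otimes\cS_\bullet\otimes\cdots\otimes\cS_\bullet)|\qquad(m\text{ simplicial directions})$$
and with these maps as structure maps. It is an additive invariant; see \cite[Theorem~1.4.2]{Waldhausen} and \cite[Example~15.6]{Additive}. Taking $X_\bullet=h(\cS_\bullet)$ instead, we get a map
$$\omega:\one=h(\cS_1)\too W:=\Sigma^{-1}|h(\cS_\bullet)|\,.$$

\begin{notation}\label{not:telescope}
Given a map $\xi:\one\to X$ in $\cP$, let $X^{\otimes\infty}$ be the colimit of the objects $X^{\otimes m}$, $m\geq0$, along the maps $\id\otimes\xi$. If $q_\ast$ inverts $\xi$, then it inverts $\one\to X^{\otimes\infty}$, because it is symmetric monoidal and preserves colimits.
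\end{notation}

\begin{proposition}\label{prop:W}
Both $q_\add$ and $q_\loc$ invert $\omega$, and there is a natural equivalence $\Gamma(h(\cA)\otimes W^{\otimes\infty})\simeq K(\cA)$.
\end{proposition}

\begin{proof}
For $n\geq2$ there is a split short exact sequence $0\to\cS_{n-1}\to\cS_n\to\cS_1\to0$. The first functor repeats the last object of a diagram, and its right adjoint forgets the last object. The second takes the cone of $x_{n-1}\to x_n$, and its right adjoint is $x\mapsto(0\to\cdots\to0\to x)$. By induction, the $n$ degeneracies
$$\cS_1\too\cS_n\qquad x\mapsto(0\to\cdots\to0\to x=\cdots=x)$$
induce an equivalence $U_\ast(\cS_1)^{\oplus n}\simeq U_\ast(\cS_n)$. So $U_\ast(\cS_\bullet)$ agrees with its $1$-skeleton, and $q_\ast(\omega)$ is invertible.

Since $\Gamma$ preserves colimits, \eqref{eq:Gamma} gives $\Gamma(h(\cA)\otimes W^{\otimes m})\simeq\Sigma^{-m}\Sigma^\infty K(\cA)_m$. Under this identification $\id\otimes\omega$ corresponds to the structure map of $K(\cA)$, as both come from the $1$-skeleton in the last simplicial direction. The colimit over $m$ is therefore $K(\cA)$.
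\end{proof}

\subsection{Nonconnective $K$-theory}\label{sub:nonconnective}
We use only two facts about $\bbK$: it is a localizing invariant, and there is a natural map $K\to\bbK$ which is bijective on $\pi_i$ for $i\geq0$; see \cite{Schlichting} and, for the dg formulation, \cite[\S2]{CT}.

Let $\cF$ be a skeleton of the $k$-linear category of free $k$-modules of at most countable rank. The module of rank one defines a fully faithful dg functor $k\to\cF$, and hence a short exact sequence $0\to k\to\cF\to\cQ\to0$. Since $h(0)=0$, this sequence gives a map
$$\nu:\one=h(k)\too V:=\fib\big(h(\cF)\to h(\cQ)\big)\,.$$

\begin{proposition}\label{prop:V}
The functor $q_\loc$ inverts $\nu$, and there is a natural equivalence $\Gamma(h(\cA)\otimes V^{\otimes\infty}\otimes W^{\otimes\infty})\simeq\bbK(\cA)$.
\end{proposition}

\begin{proof}
The first claim holds because $U_\loc$ is localizing. Proposition~\ref{prop:W} says that $\Gamma(-\otimes W^{\otimes\infty})\simeq\overline{K}$. It remains to show that the natural maps
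$$\overline{K}(h(\cA)\otimes V^{\otimes\infty})\too\overline{\bbK}(h(\cA)\otimes V^{\otimes\infty})\longleftarrow\overline{\bbK}(h(\cA))=\bbK(\cA)$$
are invertible. The right one is, since $\overline{\bbK}$ factors through $q_\loc$.

The cofiber of the left one is $\overline{E}(h(\cA)\otimes V^{\otimes\infty})$, where $E$ is the cofiber of $K\to\bbK$. Note that $E$ is additive and that $\pi_iE=0$ for $i\geq0$. The endofunctor $\sigma:M\mapsto M^{\oplus\bbN}$ of $\cF$ satisfies $\sigma\oplus\id\simeq\sigma$. As $U_\add$ preserves finite biproducts, we get $U_\add(\sigma)+\id=U_\add(\sigma)$. Hence $U_\add(\cF)=0$ and $q_\add(V)\simeq\Sigma^{-1}U_\add(\cQ)$. Since $\overline{E}$ factors through $q_\add$, it follows that
$$\overline{E}(h(\cA)\otimes V^{\otimes m})\simeq\Sigma^{-m}E(\cA\otimes\cQ^{\otimes m})\,.$$
This spectrum has no homotopy in degrees $\geq-m$, so the colimit over $m$ is zero.
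\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}
By Proposition~\ref{prop:R}(i), we may apply Proposition~\ref{prop:R}(ii) to $F=-\otimes R$. Thus $\eta\otimes R:R\to R\otimes R$ is invertible, and by symmetry so is $R\otimes\eta$. In other words, $R$ is an idempotent object.

Define $\Mot_\ast^\Aone\subset\Mot_\ast$ as the full subcategory of those $X$ for which $X\otimes\eta$ is invertible. As for any idempotent object \cite[Propositions 4.8.2.4 and 4.8.2.7]{HA}, the inclusion $i$ has the left adjoint $\lambda:=-\otimes R$, the subcategory is symmetric monoidal with the same tensor product and with unit $R$, and $\lambda$ is symmetric monoidal. The subcategory is closed under shifts and colimits. Hence it is stable and presentable, and both $i$ and the tensor product preserve colimits. By the adjoint functor theorem, the monoidal structure is closed. We put $U_\ast^\Aone:=\lambda\circ U_\ast$.

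Theorem~\ref{thm:input}(iii) and Proposition~\ref{prop:R}(ii) identify the target of \eqref{eq:universal} with the full subcategory $\cH\subset\uHom_!(\Mot_\ast,\bbD)$ of those $F$ which invert the unit $\id\Rightarrow i\lambda$. The functors $G\mapsto G\lambda$ and $F\mapsto Fi$ are inverse equivalences between $\uHom_!(\Mot_\ast^\Aone,\bbD)$ and $\cH$, because $\lambda i\simeq\id$ and $F\simeq Fi\lambda$ for $F\in\cH$. This proves \eqref{eq:universal}.

The same two functors work for symmetric monoidal morphisms. Indeed, $i$ is lax symmetric monoidal, its binary constraints are invertible, and its unit constraint is $\eta$. So $Fi$ is symmetric monoidal whenever $F\in\cH$ is. Finally, the unit and counit of $(\lambda,i)$ are monoidal transformations, since $\lambda$ is symmetric monoidal. \qed

\section{Proof of Theorem~\ref{thm:main2}}\label{sec:proof2}
We treat both cases at once, by setting
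$$(E,T):=(K,\,W^{\otimes\infty})\ \text{ if }\ast=\add\,,\qquad (E,T):=(\bbK,\,V^{\otimes\infty}\otimes W^{\otimes\infty})\ \text{ if }\ast=\loc\,.$$
By Propositions~\ref{prop:W} and \ref{prop:V}, the functor $q_\ast$ inverts the canonical map $\tau:\one\to T$, and $\Gamma(h(-)\otimes T)\simeq E$. Since $E$ is additive (resp.\ localizing), Theorem~\ref{thm:input}(i) shows that $\Gamma(-\otimes T)$ vanishes on the kernel of $q_\ast$. These are the hypotheses of Lemma~\ref{lem:key} below, which yields a natural equivalence
\begin{equation}\label{eq:key}
\Hom_\Sp(\one,q_\ast X)\simeq\Gamma(X\otimes T)\simeq\overline{E}(X)\qquad X\in\cP\,.
\end{equation}
Writing $\cC:=\cA^\op\otimes\cB$, we then have
\begin{eqnarray}
\Hom_\Sp(U_\ast^\Aone(\cA),U_\ast^\Aone(\cB))&\simeq&\Hom_\Sp(U_\ast^\Aone(k),U_\ast^\Aone(\cC))\label{eq:1}\\
&\simeq&\Hom_\Sp(U_\ast(k),U_\ast(\cC)\otimes R)\label{eq:2}\\
&\simeq&\overline{E}(|h(\cC\otimes\Delta_\bullet)|)\label{eq:3}\\
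&\simeq&|E(\cC\otimes\Delta_\bullet)|\,.\nonumber
\end{eqnarray}
Here \eqref{eq:1} holds because the symmetric monoidal functor $U_\ast^\Aone$ preserves the duality of \S\ref{sub:smooth}, \eqref{eq:2} is the adjunction $(\lambda,i)$, and \eqref{eq:3} is \eqref{eq:key} for $X=|h(\cC\otimes\Delta_\bullet)|$. The last spectrum is $KV(\cC)$ if $\ast=\add$ and $KH(\cC)$ if $\ast=\loc$.

\begin{lemma}\label{lem:key}
Let $q:\cP\to\cM$ be an exact symmetric monoidal functor between stable $\infty$-categories with biexact tensor products, and assume that $q$ has a fully faithful right adjoint $r$. Write $\Gamma:=\Hom_\Sp(\one,-)$ on $\cP$. Let $\tau:\one\to T$ be a map in $\cP$ such that:
\begin{itemize}
\item[(a)] $q(\tau)$ is invertible;
\item[(b)] $\Gamma(N\otimes T)=0$ whenever $q(N)=0$.
\end{itemize}
Then $\Hom_\Sp(\one,qX)\simeq\Gamma(X\otimes T)$, naturally in $X\in\cP$.
\end{lemma}

\begin{proof}
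Put $Y:=rqX$. The map $\tau$ and the unit $X\to Y$ give natural maps
$$\Hom_\Sp(\one,qX)\simeq\Gamma(Y)\too\Gamma(Y\otimes T)\longleftarrow\Gamma(X\otimes T)\,.$$
The right one is invertible by (b), since $q$ kills the cofiber of $X\to Y$. For the left one, let $Z$ be the cofiber of $\tau$ and consider the triangle
$$Y\too Y\otimes T\too Y\otimes Z\stackrel{\partial}{\too}\Sigma Y\,.$$
We must show that $\Gamma(Y\otimes Z)=0$. By (a) we have $q(Y\otimes Z)=0$. Since $\Sigma Y$ lies in the image of $r$, the map $\partial$ is zero, and so $Y$ is a retract of $Y\otimes T$. Tensoring with $Z$, we see that $Y\otimes Z$ is a retract of $(Y\otimes Z)\otimes T$. By (b), $\Gamma$ vanishes on the latter object, and hence also on $Y\otimes Z$.
\end{proof}

We are left with finite coefficients. For any objects $M$ and $M'$ of $\Mot_\ast^\Aone$, the functor $\Hom_\Sp(-,M')$ takes the fiber $l\backslash M$ to the cofiber of multiplication by $l$ on $\Hom_\Sp(M,M')$. This cofiber is $\Hom_\Sp(M,M')\wedge\bbS/l$. So the second and fourth equivalences of the theorem follow from the first and third. \qed

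\section{Proof of Corollary~\ref{cor:main}}
The two equivalences are \eqref{eq:key} for $X=h(\cB)$. Every diagram in $\Mot_\ast$ is the image under $q_\ast$ of a diagram in $\cP$, and both $q_\ast$ and $\overline{E}$ preserve colimits. Hence \eqref{eq:key} shows that $\Hom_\Sp(\one,-)$ preserves colimits on $\Mot_\ast$. The same holds on $\Mot_\ast^\Aone$, because $\Hom_\Sp(R,-)\simeq\Hom_\Sp(\one,i(-))$ and $i$ preserves colimits. \qed

\appendix
\section{Grothendieck derivators}\label{app}
We follow the conventions of the appendices of \cite{CT,CT1}; as there, the triangulated derivators appearing in universal properties are understood to be strong. A presentable $\infty$-category $\cM$ determines a derivator
$$\HO(\cM):I\mapsto\Ho(\Fun(I^\op,\cM))\,,$$
which is triangulated when $\cM$ is stable and then has the same spectra of morphisms as $\cM$. If $\cM$ underlies a Quillen model category, this is the usual derivator of that model; see \cite[\S7.9]{Cisinski}. Functors, natural transformations, adjunctions and symmetric monoidal structures all pass from $\cM$ to $\HO(\cM)$, and colimit preserving functors give homotopy colimit preserving morphisms. For this reason we write $\Mot_\ast$ and $\Mot_\ast^\Aone$ both for the $\infty$-categories and for their derivators. An arbitrary derivator $\bbD$ occurs in our arguments only in Proposition~\ref{prop:R}(ii) and in \S\ref{sec:proof1}. There we use only that invertibility in $\bbD$ is detected objectwise, and that the homotopy colimit of a constant simplicial object is its value.

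\end{document}
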